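# Minimum sample size for positive false discovery rate control by *t* tests: general densities and optimal cutoffs

Claude

*Autonomous unpublished manuscript*

**Abstract:** Multiple $t$ tests can reach a target positive false discovery rate (pFDR) only if there are enough observations per null. Chi (2007) found the required number for a small shift $d$, under regularity conditions and for a prescribed, slowly growing cutoff. We minimize over all cutoffs. For Chi's split-sample statistic we treat every density with mean zero: the minimum has order $1/d$ if and only if the right tail has an exponential moment, and we find the constant. For Student's statistic we obtain upper and lower constants for every bounded centered density with $xf(x)\to0$. They agree for log-concave and Student densities, and an example shows that a formula with a single constant is false in general. For both statistics the earlier formulas can exceed the minimum by an arbitrarily large factor. We also disprove Chi's conjecture that the Studentized score needs the fewest observations.

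## 1. Introduction

The pFDR is the expected proportion of true nulls among the rejected ones, given that there is a rejection [11]. With $t$ statistics, raising the cutoff need not bring the pFDR close to zero, because the evidence against a null can be bounded [4]. The remedy is to take more observations per null. Chi [2] asked how many are needed when false nulls differ from true ones by a small shift $d$.

For general distributions the answer is Theorem 4.1 of [2]. It concerns a statistic whose mean and variance come from separate samples. It assumes a steep cumulant generating function that is finite around zero, a regularly varying density of differences, and a cutoff that grows at an unspecified slow rate. Chi [3] then treated Student's statistic. That result assumes that $\ln f$ has bounded second and third derivatives and that the cutoff satisfies $a_n\to\infty$, $a_n^4=o(n/\ln n)$. It leaves the removal of the smoothness condition open. Tail approximations for Student's statistic are also known for a fixed cutoff and growing $n$ [1, 7, 10], and for fixed $n$ and a growing cutoff [12].

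These results do not say whether another cutoff would need fewer observations. That question requires control of a ratio of tail probabilities uniformly over all cutoffs. We provide it, and we remove most of the assumptions on the density.

### 1.1. Setup and basic approach

Nulls are false independently with probability $\pi$. The observations for the $i$th null are iid copies of $X/s_i$ if it is true and of $(X+d)/s_i$ if it is false. Here $X$ has density $f$ and $s_i>0$ is unknown. A test of sample size $N$ computes a mean $\hat\mu$ and a scale $\hat s$, and rejects if $\hat\mu\ge a\hat s$. We call $a>0$ the cutoff. By [11], the pFDR equals $(1-\pi)/(1-\pi+\pi R_N(a,d))$, where

$$R_N(a,d)=\frac{P(\hat\mu+d\ge a\hat s)}{P(\hat\mu\ge a\hat s)}$$

and $\hat\mu,\hat s$ are computed from copies of $X$. Thus pFDR $\le\alpha$ means

$$R_N(a,d)\ge Q:=\frac{(1-\alpha)(1-\pi)}{\alpha\pi}.$$

We assume $Q>1$. Let $N_*$ be the least integer such that, for every $N\ge N_*$, some cutoff attains this level. Put $R_N^*(T)=\sup_{a>0}R_N(a,T/N)$. Since $R_N$ is nondecreasing in $d$,

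$$\begin{aligned}\limsup_N R_N^*(T)<Q&\ \Longrightarrow\ \liminf_{d\to0}dN_*\ge T,\\ \liminf_N R_N^*(T)>Q&\ \Longrightarrow\ \limsup_{d\to0}dN_*\le T.\end{aligned}\tag{1.1}$$

Indeed, there is $N_0$, independent of $d$, such that in the first case the level is missed at every $N\in[N_0,T/d]$, and in the second it is reached at every $N\ge N_0\vee(T/d)$. So, once finitely many sample sizes are discarded, our results apply equally to the first $N$ that reaches the level. The same definitions and implications apply to a prescribed sequence of cutoffs $a_N$.

We do not approximate the two tail probabilities separately. After exponential tilting, a bounded shift of a sum changes any probability by a factor close to one, up to an exponentially small error. Logarithmic large deviation bounds then suffice to find the ratio.

**Notation.** $\gamma$ is the standard normal density. Positive constants $c,C$ may change between lines.

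### 1.2. Outline of the other sections

Section 2 treats the split-sample statistic and Section 3 treats Student's statistic. Section 4 settles the conjecture in Section 5 of [2]. Section 5 is a summary. The main proofs are in the Appendix.

## 2. Multiple *t*-tests with split samples

### 2.1. Setup

Let $EX=0$, and let $X_i,Y_j$ be iid copies of $X$. As in [2], take

$$\hat\mu=\bar X_n,\qquad \hat s^2=S_m^2=\frac1{2m}\sum_{j=1}^m(Y_{2j-1}-Y_{2j})^2,\qquad N=n+m,$$

with $m/N\to\rho\in(0,1)$. Put $r=\rho/(1-\rho)$. For the numerator define

$$\Lambda(t)=\ln Ee^{tX},\qquad t_+=\sup\{t\ge0:\Lambda(t)<\infty\},\qquad \Lambda^*(x)=\sup_{t\ge0}[tx-\Lambda(t)].$$

For the denominator, with $W=(Y_1-Y_2)/\sqrt2$, define

$$L(s)=Ee^{-sW^2/2},\qquad \kappa(s)=-\frac{2sL'(s)}{L(s)},\qquad B(y)=\sup_{s\ge0}\Big[-\frac{sy^2}2-\ln L(s)\Big].$$

Suppose $t_+>0$. Let $t(k)$ be the root in $[0,t_+)$ of $t\Lambda'(t)=rk$, with $t(k)=t_+$ if there is none. Set

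$$I(a)=\min_{x>0}\,[\Lambda^*(x)+rB(x/a)],\qquad \kappa_*=\frac1r\operatorname*{ess\,sup}_{a>0}\,aI'(a).$$

The function $I$ is the large deviation rate of the test with cutoff $a$. It will be seen to be Lipschitz in $\ln a$.

### 2.2. Main results

**Theorem 2.1.** *Let $f$ be any density with mean zero, and let $d\to0+$.*

a) *If $t_+>0$, then $0<\kappa_*\le1$ and*
$$N_*\sim\frac1d\times\frac{\ln Q}{(1-\rho)\,t(\kappa_*)}.$$

b) *Suppose $t_+>0$ and $\kappa(s)\to\kappa_\infty>0$ as $s\to\infty$. Then $\kappa_\infty\le\kappa_*$, and every prescribed sequence $a_N\to\infty$ requires the sample size in* a) *with $\kappa_*$ replaced by $\kappa_\infty$. If $f\in L^2$, then $\kappa_*=\kappa_\infty=1$.*

c) *If $t_+=0$, then $dN_*\to\infty$.*

**Remark.** (1) In Theorem 4.1 of [2], the density of $Y_1-Y_2$ is assumed to be regularly varying at zero with index $\lambda$. Display (A3.7) there gives $\kappa_\infty=1+\lambda$. So part b) contains that theorem, with no bound on the growth of the cutoff, no left exponential moment and no steepness.

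(2) It follows that $\lambda\le0$ always. If $\lambda=0$, Chi's formula is the minimum over all cutoffs. Example 2.2 shows that this can fail when $\lambda<0$.

By (1.1), the asymptotics in Theorem 2.1 follow from the next result. It is proved in Appendix A2, together with the assertions about $\kappa_*$ and $\kappa_\infty$.

**Proposition 2.1.** *Fix $T>0$. In the three cases of Theorem 2.1, respectively,*

$$R_N^*(T)\to e^{(1-\rho)Tt(\kappa_*)},\qquad R_N(a_N,T/N)\to e^{(1-\rho)Tt(\kappa_\infty)},\qquad R_N^*(T)\to1.$$

### 2.3. Examples

**Example 2.1** (No steepness). Center the density proportional to $e^{-x}(1+x)^{-3}$ on $(0,\infty)$. Then $t_+=1$ and $\Lambda'(1-)<\infty$. For $r\ge\Lambda'(1-)$, Theorem 2.1 gives $N_*\sim\ln Q/[(1-\rho)d]$.

**Example 2.2** (A finite cutoff can be much better). Fix $0<\nu<1/2$ and let

$$f_\epsilon(x)=(1-\epsilon)\gamma(x)+\tfrac12\epsilon\nu|x|^{\nu-1}\mathbf 1\{|x|\le1\}.$$

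The conditions of [2] hold with $\lambda=2\nu-1$. As $\epsilon\to0$, the functions $\Lambda^*$ and $B$ converge locally uniformly on $(0,\infty)$ to their normal counterparts. For fixed $a$ the minimizers in $I(a)$ stay in a compact set, so $I$ converges pointwise.

Lipschitz constants are lower semicontinuous under pointwise convergence, and $\kappa_*=1$ for the normal density. Hence $\kappa_*\to1$. Also $t(k)\to\sqrt{rk}$. The sample size in [2] therefore exceeds the minimum by a factor tending to $(2\nu)^{-1/2}$, which can be arbitrarily large.

## 3. Multiple tests with Student's statistic

### 3.1. Setup

Now $N=n$, $\hat\mu=\bar X$ and $\hat s^2=V^2=n^{-1}\sum_i(X_i-\bar X)^2$. We write $n_*$ for $N_*$. Assume

$$f\text{ is bounded},\qquad xf(x)\to0\ \text{ as }x\to+\infty,\qquad EX^+=EX^-\le\infty.\tag{3.1}$$

The last condition says that the mean is zero or undefined.

For $0<a<\infty$, $z>0$ and $k\ge0$, put

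$$\sigma=(1+a^2)^{-1/2},\qquad \xi=\frac{X/z-1}{\sigma},\qquad \Psi_a(z,k)=-\frac k2-\ln Ee^{-k\xi^2/2}.$$

Let $K_a(z)=\sup_k\Psi_a(z,k)$, with maximizer $k_a(z)$. Up to reparametrization, $\min_zK_a(z)$ is Shao's rate [10]. Let $\mathcal Z_a$ be the set of minimizers, which we do not assume to be a single point.

Let $M_f=\operatorname{ess\,sup}_{x>0}xf(x)$. Let $\mathcal Z_\infty$ be the set of $z>0$ such that $xf(x)$ has essential supremum $M_f$ on every neighborhood of $z$, and put $k_\infty\equiv1$. All these sets are nonempty and compact. Define

$$\theta_-(a)=\min_{z\in\mathcal Z_a}\frac{k_a(z)}z,\qquad \theta_+(a)=\max_{z\in\mathcal Z_a}\frac{k_a(z)}z,\qquad \Theta_\pm=\sup_{0<a\le\infty}\theta_\pm(a),$$

and set $\theta_\pm(0)=0$.

### 3.2. Main results

**Theorem 3.1.** *Under* (3.1), *$n_*$ has exact order $1/d$ as $d\to0+$, and*

$$\frac{\ln Q}{\Theta_+}\le\liminf dn_*\le\limsup dn_*\le\frac{\ln Q}{\Theta_-}.$$

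*If $f$ is log-concave, then $\Theta_+=\Theta_-$.*

The theorem rests on the following result, proved in Appendix A3.

**Proposition 3.1.** *Assume* (3.1), *fix $T>0$, and let $a_n\to a\in[0,\infty]$. Every limit point of $R_n(a_n,T/n)$ lies in $[e^{T\theta_-(a)},e^{T\theta_+(a)}]$.*

*If $a=\infty$, then, conditionally on $\{\bar X\ge a_nV\}$, the distance from $\bar X$ to $\mathcal Z_\infty$ tends to zero in probability. Moreover, with $z_-=\min\mathcal Z_\infty$,*

$$R_n(a_n,T/n)=E\big[e^{T/(\bar X\vee z_-)}\mid\bar X\ge a_nV\big]+o(1).\tag{3.2}$$

*For $a=\infty$, the last condition in* (3.1) *can be replaced by $P(X>0)>0$.*

**Remark.** (1) When $\mathcal Z_\infty=\{z_0\}$, the limit for $a=\infty$ is $e^{T/z_0}$. This is the main theorem of [3], now without continuity, smoothness or any restriction on the growth of $a_n$.

(2) Boundedness cannot simply be dropped. Take $f(x)=|x|^{-1/2}/4$ on $[-1,1]$, fix $n$, and let $a\to\infty$. Under the null, rejection forces all observations to be within relative distance $O(1/a)$ of $X_1$, which has probability $O(a^{-(n-1)})$. Under the alternative, rejection follows from $\max_i|X_i|\le d/(2a)$, which has probability $(d/2a)^{n/2}$. Hence $n_*\le3$ for every $d>0$.

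*Proof of Theorem 3.1.* Every sequence of cutoffs has a subsequence converging in $[0,\infty]$. So the limit points of $R_n^*(T)$ lie in $[e^{T\Theta_-},e^{T\Theta_+}]$, and (1.1) gives the inequalities. Also $\Theta_-\ge\theta_-(\infty)>0$.

Suppose $\liminf dn_*=0$. By (1.1), there are $T_j\to0$, $n_j\to\infty$ and $a_j\to a\in[0,\infty]$ with $\liminf R_{n_j}(a_j,T_j/n_j)\ge Q$. By monotonicity and the proposition, $Q\le e^{T\theta_+(a)}$ for every $T>0$, a contradiction.

For log-concave $f$, each $\mathcal Z_a$ is a single point by Lemma A3.1. □

### 3.3. Examples

Let $a<\infty$, $z\in\mathcal Z_a$, $k=k_a(z)$, and $w=e^{-k\xi^2/2}/Ee^{-k\xi^2/2}$, viewed as a function of the value $x$ of $X$. If $f$ has bounded variation, Lemma A3.1 gives

$$\frac kz=-\int w\,df,\qquad 1=-\int xw\,df.\tag{3.3}$$

**Example 3.1** (Normal and Student densities). Put $\psi=-f'/f$. For Student's density with $\nu>0$ degrees of freedom,

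$$1+\frac{\nu-1}{2\nu}\,(x\psi(x)-1)-\psi(x)=\frac{(\nu+1)(x-1)^2}{2(\nu+x^2)}\ge0.$$

For $\gamma$ the same inequality holds with coefficient $1/2$. Integrating against $wf$ and using (3.3) gives $\theta_+(a)\le1$. Since $\mathcal Z_\infty=\{1\}$, we get $n_*\sim(\ln Q)/d$ in all these cases. In contrast, the split statistic has $dN_*\to\infty$ for every $1<\nu<\infty$.

**Example 3.2** (A finite cutoff can be much better). Fix $\ell>1$. Mix $N(0,1)$, with weight $1-\epsilon$, and the two normal laws with means $\pm\ell$ and variance $\epsilon^4$, each with weight $\epsilon/2$. As $\epsilon\to0$, the set $\mathcal Z_\infty$ tends to $\{\ell\}$. So growing cutoffs, as in [3], need about $\ell(\ln Q)/d$ observations.

For fixed $a$, however, $Ee^{-k\xi^2/2}$ converges to its normal value uniformly in $(z,k)$. By the strict concavity and coercivity shown in Lemma A3.1, the optimal pairs $(z,k)$ converge as well. For the normal density, (3.3) and that lemma give $k/z=a/\sqrt{1+a^2}$. Thus $\liminf_{\epsilon\to0}\Theta_-\ge1$, and a finite cutoff saves a factor of nearly $\ell$.

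**Example 3.3** (No single constant). Let $f(x)=c\min(1,1/|x|)$ on $[-16,16]$, so that $\mathcal Z_\infty=[1,16]$. We show that there is no $\Theta$ such that $dn_*\to(\ln Q)/\Theta$ for all $Q>1$.

*Upper bound.* The measure $(1-x)\,df$ is positive and nonzero. By (3.3), $\theta_+(a)<1$ for every finite $a$.

Now let $a_n\to\infty$. The density $f(x/2)/2$ equals $f(x)$ for $2\le|x|\le16$ and is at most $f(x)$ for $|x|<2$. So there is a copy $X'$ of $X$ with $X'=2X$ if $|X|\le8$, and $|X'|\le2$ otherwise. For $0<z\le3$ this gives

$$|X'/(2z)-1|\le|X/z-1|.$$

Apply this coupling to each observation. By identity (A3.1) of the Appendix, for large $n$ a rejected sample with mean in $[0.9,1.2]$ is sent to a rejected sample with mean above $1.2$. Hence (3.2) is at most $(e^T+e^{T/1.2})/2+o(1)$. Passing to subsequences of cutoffs, we obtain $\limsup_nR_n^*(T)<e^T$. By (1.1), any valid $\Theta$ satisfies $\Theta<1$.

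*Lower bound.* For fixed $n$ and $a\to\infty$, write the sample as $x\mathbf 1+y/a$ with $y\perp\mathbf 1$. Bounded convergence gives, as in [12],

$$P(\bar X+d\ge aV)\sim C_na^{-(n-1)}\int(x+d)_+^{n-1}f(x)^n\,dx.$$

Therefore

$$\liminf_nR_n^*(T)\ge\frac1{\ln16}\int_1^{16}e^{T/x}\,\frac{dx}x.$$

The right side is $e^{T(1-o(1))}$ as $T\to\infty$. By (1.1), $\Theta\ge1$, a contradiction.

## 4. Multiple tests based on likelihoods

Section 5 of [2] considers a parametric family $p_\vartheta$ and tests that Studentize the sample mean of a statistic $M$ with null mean zero. It conjectures that, as $\vartheta\to0+$, the score gives the smallest sample size. This fails already for the normal location family.

**Corollary 4.1.** *Let $\omega\sim N(\vartheta,1)$, so that the score is $\omega$. For $k>0$ let $M_k=c-e^{-k\omega}$, where $c=e^{k^2/2}$. For the split statistic, with either the best cutoff or any prescribed $a_N\to\infty$,*

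$$\lim\vartheta N_*=\frac{\ln Q}{\sqrt{\rho(1-\rho)}}\ \text{ for the score},\qquad \lim\vartheta N_*<\frac{\ln Q}{\rho k}\ \text{ for }M_k.$$

*For Student's statistic, $\vartheta n_*\to\ln Q$ for the score, while $\limsup\vartheta n_*\le(\ln Q)/k$ for $M_k$.*

*Proof.* The claims for the score follow from Theorem 2.1 and Example 3.1.

Let $X$ have the null law of $M_k$. It has mean zero and a bounded density, and $X<c$. Under $\vartheta$, the statistic $M_k$ has the law of $e^{-k\vartheta}(X+d)$, with $d=c(e^{k\vartheta}-1)\sim ck\vartheta$. By scale invariance, Theorems 2.1 and 3.1 apply.

Since $\Lambda'<c$, we have $(1-\rho)\,c\,t(1)>(1-\rho)r=\rho$. Since $\mathcal Z_\infty\subset(0,c]$, we have $\Theta_-\ge1/c$. □

As $k$ is arbitrary, the score can be beaten by any factor.

## 5. Summary

For the split statistic, one formula gives the minimum sample size for every mean-zero density with a right exponential moment. Without that moment, the order $1/d$ is impossible. For Student's statistic the order is $1/d$ under (3.1), however heavy the tails are. In both cases the best cutoff can be finite.

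Three questions are not answered here: the constant for Student's statistic when ties make $\Theta_-<\Theta_+$, the exact order of $N_*$ when $t_+=0$, and the effect of rejection regions other than upper tails.

## Appendix: Mathematical Proofs

We use Cramér's theorem in the following form, which needs no moment assumption [6, Corollary 2.2.19]. For iid real variables and every real $x$,

$$\frac1n\ln P(\bar X_n\ge x)\to-\sup_{t\ge0}[tx-\ln Ee^{tX}].$$

By monotonicity, the convergence is locally uniform below the essential supremum of $X$.

### A1. Bounded shifts of sums

The proof below extracts a Bernoulli component, as in Mineka's coupling [8]. Binomial comparisons of this kind are classical in ratio limit theorems; see [5].

**Lemma A1.1.** *Let $g_0$ be a density on $\mathbb R$ and let $D,\epsilon>0$. There are $c,C>0$ with the following property. If $\xi_1,\dots,\xi_n$ are iid with density $g$, $\|g-g_0\|_1\le1/4$, and $\Sigma=(\sum\xi_i,\sum\xi_i^2)$, then*

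$$E\varphi(\Sigma+h)\le(1+\epsilon)E\varphi(\Sigma)+Ce^{-cn}$$

*for all $|h|\le D$ and all Borel $\varphi:\mathbb R^2\to[0,1]$. The same holds with $\Sigma$ and $\Sigma+h$ interchanged.*

*Proof.* Assume $\epsilon\le1$. The vector $(\xi_1+\xi_2,\xi_1^2+\xi_2^2)$ has a density $G$, because the Jacobian vanishes only on the diagonal. If $G_0$ corresponds to $g_0$, then $\|G-G_0\|_1\le1/2$.

Choose $h_0>0$ such that $\|G_0-G_0(\cdot+h)\|_1\le1/2$ for $|h|\le h_0$. For such $h$, we have $\int G\wedge G(\cdot+h)\ge1/4$. Normalizing this minimum to a density $u$ gives

$$G\ge\tfrac18\,[u+u(\cdot-h)].$$

Group the variables in pairs. With probability $1/4$, the contribution of a pair can be generated as a $u$-distributed vector plus $h$ times a fair Bernoulli variable. Thus $\Sigma=\Sigma'+hZ$, where $Z\sim\mathrm{Bin}(\ell,1/2)$ given $(\Sigma',\ell)$, and $\ell\sim\mathrm{Bin}(\lfloor n/2\rfloor,1/4)$.

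Given $\ell$, for $j\le(1/2+\epsilon/6)\ell$,

$$P(Z+1=j)=\frac j{\ell-j+1}\,P(Z=j)\le(1+\epsilon)P(Z=j).$$

By Hoeffding's inequality, $Z+1>(1/2+\epsilon/6)\ell$ has probability at most $Ce^{-cn}$. This proves the claim for $|h|\le h_0$.

For $|h|\le D$, use $\lceil D/h_0\rceil$ equal steps and a smaller $\epsilon$. For the interchange, apply the result to $\varphi(\cdot+h)$ and $-h$. □

### A2. Proofs for split samples

#### A2.1. Preliminaries

Let $b=\operatorname{ess\,sup}X$. For $0\le x<b$, the supremum defining $\Lambda^*(x)$ is attained at a unique point $\eta(x)$. This is the root of $\Lambda'(t)=x$ in $[0,t_+)$, or $t_+$ if there is none. The function $\eta$ is continuous, and $(\Lambda^*)'=\eta$.

If $t_+=0$, then $b=\infty$ and $\Lambda^*=\eta=0$. If $t_+>0$, then $x\eta(x)$ increases strictly from $0$ to $\infty$. In that case let $x(k)$ solve $x\eta(x)=rk$, so that $t(k)=\eta(x(k))$. Moreover, $\Lambda^*(x)\to\infty$ as $x\uparrow b$, at least linearly if $b=\infty$. For $b<\infty$ this uses the absence of atoms.

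Write $G_n(x)=P(\bar X_n\ge x)$, $d=T/N$ and $\tau=(1-\rho)T$. Then $nd\to\tau$.

**Lemma A2.1.** *Uniformly on compact subsets of $[0,b)$, $G_n(x-d)/G_n(x)\to e^{\tau\eta(x)}$.*

*Proof.* Let $x_n\to x\in[0,b)$ and $t=\eta(x)$. Write $E_*$ for expectation under the density $e^{tu-\Lambda(t)}f(u)$, and put $\varphi(u)=e^{-tu}\mathbf 1\{u\ge0\}$. For every $d'$,

$$G_n(x_n-d')=e^{n\Lambda(t)-ntx_n+tnd'}\,E_*\varphi\Big(\sum X_i-nx_n+nd'\Big).$$

At $d'=0$ the last expectation is $e^{o(n)}$, by Cramér's theorem. By Lemma A1.1, taking $d'=d$ changes it by a factor tending to one. □

**Lemma A2.2.** a) *$0<\kappa(s)\le1$ for $s>0$, and $\kappa(s)\to1$ as $s\to\infty$ if $f\in L^2$.*

b) *$B$ is finite on $(0,\infty)$, $B(0+)=\infty$, and*
$$0\le B(y)-B(y')\le\ln(y'/y),\qquad 0<y\le y'.$$
*If $\kappa(s)\to\kappa_\infty$, then $-yB'(y)\to\kappa_\infty$ as $y\to0$.*

c) *Uniformly in $y>0$,*
$$e^{-mB(y)-o(m)}\le P(S_m\le y)\le e^{-mB(y)}.$$

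*Proof.* a) The characteristic function of $W$ is $\chi(u)=|Ee^{iuX/\sqrt2}|^2\ge0$. Parseval's identity gives

$$\sqrt{2\pi s}\,L(s)=\int e^{-u^2/(2s)}\chi(u)\,du.$$

Hence $\sqrt sL(s)$ is increasing, and

$$1-\kappa(s)=\frac{\int(u^2/s)e^{-u^2/(2s)}\chi(u)\,du}{\int e^{-u^2/(2s)}\chi(u)\,du}\ge0.$$

If $f\in L^2$, then $\chi\in L^1$, and the ratio tends to zero by dominated convergence.

b) We have $B(y)\le-\ln P(|W|\le y)<\infty$. Also $B(0+)=\infty$, because $L(s)\to0$. For $s'=sy^2/y'^2$, monotonicity of $\sqrt sL(s)$ gives $L(s')\le(y'/y)L(s)$. This yields the Lipschitz bound.

For $y^2<EW^2$, the maximizer $s_y$ solves $-2L'(s)/L(s)=y^2$. Thus $-yB'(y)=s_yy^2=\kappa(s_y)$, and $s_y\to\infty$ as $y\to0$.

c) The upper bound is Chernoff's. Fix $\epsilon\in(0,1/2)$ and put $y_1^2=(1-\epsilon)y^2$. If $y_1^2\ge EW^2$, Markov's inequality gives $P(S_m\le y)\ge\epsilon$.

Otherwise tilt by $e^{-sW^2/2}$ with $s=s_{y_1}$. Then $E_*W^2=y_1^2$, so $P_*(S_m\le y)\ge\epsilon$. Moreover,

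$$E_*e^{sW^2/4}=L(s/2)/L(s)\le\sqrt2,$$

so $\operatorname{Var}_*(sW^2)$ is bounded by an absolute constant. Chebyshev's inequality gives $P_*(sS_m^2<sy_1^2-\epsilon)\le C/(m\epsilon^2)$. Undoing the tilt,

$$P(S_m\le y)\ge\big(\epsilon-C/(m\epsilon^2)\big)\,e^{-mB(y_1)-m\epsilon/2}.$$

Finally, $B(y_1)\le B(y)+\epsilon$ by b). □

#### A2.2. Proof of Proposition 2.1 when $t_+>0$

By Lemma A2.2 b), $I$ is nondecreasing and $r$-Lipschitz in $\ln a$, and $I(a)\to\infty$ as $a\to\infty$. Hence $0<\kappa_*\le1$.

*Step 1: arbitrary cutoffs.* Let $a_N>0$ be any sequence, and put

$$P_d=P(\bar X_n+d\ge a_NS_m)=E\,G_n(a_NS_m-d).$$

By the Arzelà–Ascoli theorem we may pass to a subsequence along which

$$B(x/a_N)-B(1/a_N)\to\beta(x)$$

locally uniformly on $(0,\infty)$. Put $H=\Lambda^*+r\beta$ and $H(0)=r\beta(0+)$. The minimizers of $H$ form a nonempty compact set $\mathcal X\subset[0,b)$. Let $e_N=e^{-mB(1/a_N)}$.

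Since $P_0\ge G_n(x)P(a_NS_m\le x)$ for every $x$, Cramér's theorem and Lemma A2.2 give

$$P_0\ge e_N\,e^{-n\min H-o(n)}.\tag{A2.1}$$

For $0\le x'<x''<b$, the event $x'\le a_NS_m\le x''$ contributes to $P_d$ at most

$$e_N\exp\{-n\Lambda^*(x')-nr\beta(x'')+o(n)\}.\tag{A2.2}$$

The event $a_NS_m\ge x_2$ contributes at most

$$e_N\sum_{j\ge0}e^{-n\Lambda^*(2^jx_2-d)}\,(1\vee2^{j+1}x_2)^m.$$

By the growth of $\Lambda^*$ and (A2.1), this sum is $o(P_0)$ if $x_2<b$ is large enough.

Each point of $[0,x_2]\setminus\mathcal X$ has a neighborhood for which (A2.2) is $o(P_0)$. By compactness, the contribution from outside any neighborhood of $\mathcal X$ is $o(P_0)$. Lemma A2.1 now shows that, along the subsequence,

$$\text{all limit points of }P_d/P_0\text{ lie in }\big[e^{\tau\eta(\min\mathcal X)},\,e^{\tau\eta(\max\mathcal X)}\big].\tag{A2.3}$$

*Step 2: the upper bound.* Put $x_*=x(\kappa_*)$ and $H_a(x)=\Lambda^*(x)+rB(x/a)$. For $x_*<x<b$,

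$$H_a(x)=\Lambda^*(x)-\Lambda^*(x_*)+H_{ax_*/x}(x_*)\ge I(a)+\Delta(x),$$

where

$$\Delta(x)=\int_{x_*}^x\frac{u\eta(u)-r\kappa_*}{u}\,du>0.$$

Here we used $I(a)-I(ax_*/x)\le r\kappa_*\ln(x/x_*)$. Thus $H_{a_N}$ has a minimizer $x_N\le x_*$. Along a further subsequence $x_N\to x_\infty$, and

$$\liminf\,[H_{a_N}(x_N)-rB(1/a_N)]\ge H(x_\infty).$$

For $x_\infty>0$ this follows from local uniform convergence, and for $x_\infty=0$ from monotonicity of $B$. Hence $H(x)\ge H(x_\infty)+\Delta(x)$ for $x>x_*$, and so $\max\mathcal X\le x_*$. As the cutoffs were arbitrary, (A2.3) gives $\limsup R_N^*(T)\le e^{\tau t(\kappa_*)}$.

*Step 3: the lower bound.* Take $a_N\equiv a$, where $I$ is differentiable at $a$. If $x$ minimizes $H_a$, then

$$I(\lambda a)\le\Lambda^*(\lambda x)+rB(x/a)\qquad(\lambda>0),$$

with equality at $\lambda=1$. So $aI'(a)=x\eta(x)$. The minimizer is therefore unique, and (A2.3) gives the limit $\exp\{\tau\,t(aI'(a)/r)\}$. Letting $aI'(a)$ approach $r\kappa_*$ proves case a).

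*Step 4: growing cutoffs.* If $a_N\to\infty$ and $\kappa(s)\to\kappa_\infty>0$, then $\beta(x)=-\kappa_\infty\ln x$ by Lemma A2.2 b). Hence $\mathcal X=\{x(\kappa_\infty)\}$, which proves case b). Step 2 gives $\kappa_\infty\le\kappa_*$. For $f\in L^2$, Lemma A2.2 a) then gives $\kappa_*=\kappa_\infty=1$. □

#### A2.3. Proof of Proposition 2.1 when $t_+=0$

Let $a=a_N$ be arbitrary and keep the notation $P_d$. For fixed $x>0$, we have $G_n(x)=e^{o(n)}$, and so

$$P(aS_m\le x)\le e^{o(n)}P_0.\tag{A2.4}$$

Lemma A2.2 also gives, uniformly in $y>0$ and $\lambda\ge1$,

$$P(S_m\le\lambda y)\le\lambda^me^{o(m)}P(S_m\le y).\tag{A2.5}$$

Choose $K>0$ so large that $2^{1+r}P(X>K)^{1/4}<1$ and $E[X^-\mid X\le K]\le K/2$. Put

$$\mathcal I=\{i\le n:X_i\le K\},\qquad U=\frac1n\sum_{i\notin\mathcal I}X_i.$$

For $d\le K$, the event $\bar X_n+d\ge aS_m$ implies $aS_m\le U+2K$. We claim that

$$P(aS_m\le\lambda U+2K)\le\lambda^me^{o(n)}P_0,\qquad\lambda=1,2.\tag{A2.6}$$

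Fix $u>K$. On $\{U\le u\}$ use (A2.4). On $\{U>u\}$, condition on $U$ and use (A2.5). This bounds the contribution by

$$\Big(\lambda\,\frac{u+2K}{u-K}\Big)^me^{o(n)}\,P(aS_m\le U-K).$$

Let $\mathcal F$ be generated by $\mathcal I$, $(X_i)_{i\notin\mathcal I}$ and $S_m$. Given $\mathcal F$, Markov's inequality shows that $\bar X_n\ge U-K$ with probability at least $1/2$. Hence $P(aS_m\le U-K)\le2P_0$. Since $u$ is arbitrary, (A2.6) follows.

Given $\mathcal F$, the variables indexed by $\mathcal I$ are iid with a fixed density. On $\{|\mathcal I|\ge n/4\}$, apply Lemma A1.1 to them. The error term is needed only when $aS_m\le U+2K$. Thus this event contributes to $P_d$ at most

$$(1+\epsilon)P_0+Ce^{-cn}P(aS_m\le U+2K)=(1+\epsilon+o(1))P_0.$$

On $\{|\mathcal I|<n/4\}$, remove the $\lceil n/4\rceil$ smallest of the observations exceeding $K$. For large $n$ they make up at most half of $U$. A union bound over their indices, followed by (A2.6), bounds the contribution by

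$$2^nP(X>K)^{n/4}\,2^me^{o(n)}P_0=o(P_0).$$

Since $P_d\ge P_0$ and $\epsilon$ is arbitrary, $P_d/P_0\to1$. □

### A3. Proofs for Student's statistic

#### A3.1. Preliminaries

Here $E_*$ denotes expectation under the law tilted by $e^{-k\xi^2/2}$.

**Lemma A3.1.** *Let $0<a<\infty$. The set where $K_a$ is finite is open. On it, $k_a>0$, and $k_a,K_a$ are real analytic. The set $\mathcal Z_a$ is nonempty and compact. For $z\in\mathcal Z_a$ and $k=k_a(z)$,*

$$E_*X=(1-\sigma^2)z,\qquad E_*X^2=zE_*X,$$

*and* (3.3) *holds if $f$ has bounded variation. If $f$ is log-concave, then $\mathcal Z_a$ and $\mathcal Z_\infty$ are single points.*

*Proof.* If $P(|\xi|<1)=0$, then $K_a(z)=\infty$, since $X$ has no atoms. Otherwise $\Psi_a(z,\cdot)$ is strictly concave, and its maximizer is the unique root of $E_*\xi^2=1$. The root is positive because $E\xi^2\ge\sigma^{-2}>1$. The implicit function theorem gives analyticity.

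As a supremum of continuous functions, $K_a$ is lower semicontinuous. For fixed $k>0$, $\Psi_a(z,k)$ tends to $\infty$ as $z\to0$, and to $k(\sigma^{-2}-1)/2$ as $z\to\infty$. So $K_a\to\infty$ at both ends, and $\mathcal Z_a$ is nonempty and compact.

At a minimizer, $\partial_z\Psi_a=0$ gives $E_*X(X-z)=0$. Together with $E_*\xi^2=1$, this yields the two moment identities. Integration by parts, with $w'(x)=-k(x-z)w(x)/(\sigma z)^2$, gives (3.3).

Let $f$ be log-concave. The set $\{(x,z):\|x-z\mathbf 1\|\le\sqrt n\,\sigma z\}$ is convex. Marginals of log-concave functions are log-concave [9], so $P(\sum\xi_i^2\le n)$ is log-concave in $z$. By Cramér's theorem, $K_a$ is convex. Being analytic and tending to infinity at the ends of its domain, it has a unique minimizer. Finally, $\ln x+\ln f(x)$ is strictly concave. □

Write $d=T/n$, $A_d=\{\bar X+d\ge a_nV\}$ and $P_d=P(A_d)$. From now on $\sigma=(1+a_n^2)^{-1/2}$ and $\zeta=\bar X/(1-\sigma^2)$. For $z>0$ and $\xi_i=(X_i/z-1)/\sigma$, completing the square gives

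$$\frac1n\sum\xi_i^2=1+\frac{V^2-\bar X^2/a_n^2}{\sigma^2z^2}+\frac{1-\sigma^2}{\sigma^2}\Big(\frac\zeta z-1\Big)^2.\tag{A3.1}$$

If $\sum\xi_i^2\le n$, then $|\bar X/z-1|\le\sigma$ and $A_0$ holds. Conversely, on $A_0$ with $\bar X>0$, the choice $z=\zeta$ gives $\sum\xi_i^2\le n$. This description of $A_0$ is due to Shao [10] and is also used in [3].

**Lemma A3.2.** *Let $a_n$ be bounded away from zero. Fix $k,\epsilon>0$ and $0<\delta\le1/4$, and let $z$ range over a compact subset of $(0,\infty)$. Let $J$ be a Borel set on which $|x/z-1|\le\delta\sigma$, and put*

$$\Pi=\exp\{-n\Psi_{a_n}(z,k)+kn\delta^2/2\}.$$

*Then, for large $n$,*

$$P(A_d,\zeta\in J)\le C\Pi.\tag{A3.2}$$

*If the tilted density of $\xi$ is within $L^1$ distance $1/4$ of a fixed density $g_0$, then also*

$$\begin{aligned}P(A_d,\zeta\in J)&\le(1+\epsilon)\,e^{(1+2\delta)kT/z}P(A_0,\zeta\in J)+Ce^{-cn}\Pi,\\ P(A_d,\zeta\in J)&\ge(1+\epsilon)^{-1}e^{(1-2\delta)kT/z}P(A_0,\zeta\in J)-Ce^{-cn}\Pi,\end{aligned}\tag{A3.3}$$

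*where $c>0$ does not depend on $\delta$.*

*Proof.* Put

$$p(y)=P\big(\zeta\in J,\ n(V^2-\bar X^2/a_n^2)\le y\sigma^2z^2\big),$$

so that $p(0)=P(A_0,\zeta\in J)$. On $\{\zeta\in J\}$, the event $A_d$ is

$$n(V^2-\bar X^2/a_n^2)\le2T\sigma^2\zeta+T^2/(na_n^2).$$

For large $n$, therefore, $p(y_-)\le P(A_d,\zeta\in J)\le p(y_+)$, where $y_\pm=2(1\pm2\delta)T/z$.

By (A3.1), the event defining $p(y)$ is $\{\Sigma-(0,y)\in\mathcal D\}$, where $\Sigma=(\sum\xi_i,\sum\xi_i^2)$. The set $\mathcal D$ does not depend on $y$ and lies in $\{(s_1,s_2):s_2\le n(1+\delta^2)\}$. Tilting gives

$$p(y)=\Pi\,e^{ky/2}E_*\varphi(\Sigma-(0,y)),\qquad \varphi(s)=\mathbf 1_{\mathcal D}(s)\,e^{k[s_2-n(1+\delta^2)]/2}\in[0,1].$$

This proves (A3.2). Since $|y_\pm|\le3T/z$, Lemma A1.1 gives (A3.3). □

Some index $i$ always satisfies $|X_i-\bar X|\le V$, and then

$$\sum_j(X_j-X_i)^2\le2nV^2.\tag{A3.4}$$

On $A_d\cap\{\bar X\le c_1\}$ we have $V\le2c_1/a_n$ for large $n$. Condition on $X_i$, and bound the probability of the resulting ball by its volume times $\|f\|_\infty^{n-1}$. This gives

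$$P(A_d,\bar X\le c_1)\le n(Cc_1/a_n)^{n-1},\tag{A3.5}$$

where $C$ depends only on $\|f\|_\infty$.

#### A3.2. Proof of Proposition 3.1

**Case 1: $a=0$.** Since $EX^+=EX^-$, there are bounded intervals of probability arbitrarily close to one on which $X$ has positive conditional mean. Condition all observations to lie in such an interval. The law of large numbers then shows that $P_0=e^{o(n)}$.

Let $q_n=a_n/\sqrt{1+a_n^2}$. The event $A_d$ is

$$\bar X+d\ge q_n\Big[\frac1n\sum(X_i+d)^2\Big]^{1/2}.$$

By Minkowski's inequality it implies $\bar X+2d\ge q_n[n^{-1}\sum X_i^2]^{1/2}$. Lemma A1.1, with $g=f$ and $h=(2T,0)$, gives $P_d\le(1+\epsilon)P_0+Ce^{-cn}$. Hence $P_d/P_0\to1$.

**Case 2: $0<a<\infty$.** Put $K_*=\min K_a$. Apply Cramér's theorem to $-(X_i/z-1)^2$ at some $z\in\mathcal Z_a$. By (A3.1),

$$P_0\ge e^{-nK_*-o(n)}.$$

For small $c_1$, (A3.5) is thus $o(P_0)$.

On $A_d\cap\{\bar X\ge c_2\}$ we have $V\le2\bar X/a_n$ for large $n$. By Cantelli's inequality for the empirical distribution, a fraction at least $a_n^2/(16+a_n^2)$ of the observations exceed $c_2/2$. The probability of this is at most $2^nP(X>c_2/2)^{cn}$, which is $o(P_0)$ for large $c_2$. It remains to consider $\zeta$ in a fixed compact interval of $(0,\infty)$.

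Fix $\epsilon\in(0,1/4)$. For each $z$ in that interval, choose $k$ and $\delta$ as follows.

- If $z\notin\mathcal Z_a$, choose them so that $\Psi_a(z,k)-k\delta^2/2>K_*$. Then (A3.2) is $o(P_0)$.
- If $z\in\mathcal Z_a$, take $k=k_a(z)$, and let $g_0$ be the tilted density of $\xi$ for the cutoff $a$. The tilted densities for $a_n$ converge to $g_0$ in $L^1$. Choose $\delta\le\epsilon$ with $k\delta^2/2<c$. Then the errors in (A3.3) are $o(P_0)$.

Finitely many of the neighborhoods $\{x:|x/z-1|<\delta/(2\sqrt{1+a^2})\}$ cover the interval. Make them disjoint, sum the bounds, and let $\epsilon\to0$. This proves the assertion.

**Case 3: $a=\infty$.** This case uses no centering. Put $v_n=\sqrt{2\pi e}\,\sigma M_f$. We first show that

$$P_0\ge v_n^{\,n-1}e^{-o(n)}.\tag{A3.6}$$

Fix a small $\epsilon>0$ and take $k=1+\epsilon$. Let $z>0$ be a Lebesgue point of $f$ with $zf(z)>(1-\epsilon)M_f$. Such points form a set of positive probability. Since $f$ is bounded,

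$$Ee^{-k\xi^2/2}\sim\sqrt{2\pi/k}\;\sigma zf(z),$$

and the second and fourth tilted moments of $\xi$ converge to those of $N(0,1/k)$. By Chebyshev's inequality, $n/k^2\le\sum_{j=2}^n\xi_j^2\le n$ with tilted probability tending to one. Undoing the tilt, for large $n$,

$$P\Big(\sum_{j=2}^n\xi_j^2\le n\Big)\ge(v_ne^{-C\epsilon})^{n-1},$$

with an absolute constant $C$. Given $X_1=z$, this event implies $A_0$. Integrate over $X_1$ and apply Fatou's lemma. Since $\epsilon$ is arbitrary, (A3.6) follows.

Now take $k=1$ and write

$$e^{-\Psi_{a_n}(z,1)}=v_nq(z),\qquad q(z)=\frac1{M_f}\int\gamma(x)\,zf(z+\sigma zx)\,dx.$$

The part of the integral over $|x|>\sigma^{-1/2}$ is at most $\gamma(\sigma^{-1/2})/\sigma=o(1)$. Hence, uniformly in $z>0$,

$$q(z)\le\frac1{(1-\sqrt\sigma)M_f}\operatorname*{ess\,sup}_{|x/z-1|\le\sqrt\sigma}xf(x)+o(1)\le1+o(1).\tag{A3.7}$$

For small $c_1$, (A3.5) is $o(P_0)$ by (A3.6). On $A_d\cap\{\bar X\ge c_2\}$, for large $n$, the index in (A3.4) satisfies $X_i\ge\bar X/2$ and

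$$\sum_j(X_j-X_i)^2\le64n\sigma^2X_i^2.$$

Conditioning on $X_i$ and using Chernoff's inequality, we bound the probability of this event by

$$ne^{32n}\Big(v_n\sup_{z\ge c_2/2}q(z)\Big)^{n-1}.$$

By (A3.7) and $xf(x)\to0$, this is $o(P_0)$ for large $c_2$. So we may restrict $\zeta$ to $[c_1,2c_2]$.

Fix $\epsilon\in(0,1/4)$. By (A3.7) there is $\epsilon'\in(0,1/10)$ such that, for large $n$, the inequality $q(z)>1-\epsilon'$ forces $z$ to be within $\epsilon$ of $\mathcal Z_\infty$. For such $z$, the tilted density

$$g(x)=\frac{\gamma(x)\,zf(z+\sigma zx)}{M_f\,q(z)}$$

is at most $(1+o(1))\gamma(x)/(1-\epsilon')$ on $|x|\le\sigma^{-1/2}$, and has mass $o(1)$ elsewhere. Therefore

$$\|g-\gamma\|_1=2\int(g-\gamma)_+\le1/4$$

for large $n$. Thus (A3.3) applies with $g_0=\gamma$ and one constant $c$ for all such $z$.

Choose $\delta\le\epsilon$ with $\delta^2<\min(c,\epsilon')$. Partition $[c_1,2c_2]$ into $O(1/\sigma)$ intervals $J$, each with a center $z$ as in Lemma A3.2. For each of them, $\Pi=(v_nq(z))^ne^{n\delta^2/2}$.

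Use (A3.2) on the intervals with $q(z)\le1-\epsilon'$, and (A3.3) on the others. Since $v_n/\sigma$ is constant, the contribution of the former intervals and the errors on the latter add up to at most

$$Cv_n^{\,n-1}e^{n\delta^2/2}\big[(1-\epsilon')^n+e^{-cn+o(n)}\big].$$

By (A3.6), this is $o(P_0)$, however fast $\sigma$ tends to zero.

The remaining intervals have centers within $\epsilon$ of $\mathcal Z_\infty$. On each of them, (A3.3) compares $P(A_d,\zeta\in J)$ with $e^{T/z}P(A_0,\zeta\in J)$ up to a factor $1+O(\epsilon)$. Also $\bar X/\zeta\to1$. Summing and letting $\epsilon\to0$ proves the concentration near $\mathcal Z_\infty$ and (3.2). These imply the bounds on the limit points. □
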